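# Optimal Rate-Loss Bound for Wyner–Ziv Coding Under Squared Error

Claude

*Autonomous unpublished manuscript*

**Abstract**—In Wyner–Ziv coding, a source is compressed for a decoder whose side information is hidden from the encoder. Zamir proved in 1996 that, under squared error, hiding the side information costs at most half a bit per dimension. We determine the worst case exactly, over sources of all dimensions. We obtain: i) The largest possible Wyner–Ziv rate at every value of the conditional rate-distortion function. In particular, the worst-case rate loss is $\frac12[\ln c_\ast-(1-1/c_\ast)^2]$ nats, or about $0.3886$ bit, where $(c_\ast-1)e^{c_\ast-1}=c_\ast^2$. It is approached by white Gaussian sources whose side information is a list of random length. ii) A linear program over Gaussian test channels that meets this bound for every source. Two test channels suffice, whereas a single one can lose the full half bit. As an application, every finite-variance source is successively refinable to within $0.3886$ bit at any number of stages.

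**Index Terms**—Conditional rate-distortion theory, linear programming, rate loss, side information, successive refinement, Wyner–Ziv coding.

## I. Introduction

Slepian and Wolf [1] showed that a lossless encoder does not need to see the side information held by the decoder. Fifty years ago, Wyner and Ziv [2], [3] solved the lossy version of the problem and found a different picture. Their rate can exceed the conditional rate-distortion function [4], which is the rate needed when both terminals see the side information. The difference is called the *rate loss*. Under squared error, it vanishes for jointly Gaussian pairs [3], and more generally when the source is the side information plus independent Gaussian noise [5].

For arbitrary distributions, Zamir [6] bounded the loss by half a bit per sample. His proof uses an additive-noise test channel, in the spirit of Ziv's analysis of universal quantization [7], and it works in every dimension. He also related the worst case to a maximin redundancy of such test channels. The half-bit bound became a standard justification for distributed compression, for example of video [8]. As far as we know, it has been neither lowered nor shown to be tight.

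The same constant appears in successive refinement. Lastras and Berger [9] showed that half a bit of excess rate suffices at each of arbitrarily many stages, and Feng and Effros [10] lowered this to $0.3802$ bit for two stages. Worst-case constants in neighboring problems have recently been bounded or determined, including those for quantization with an unknown metric [11] and for one-shot channel simulation [12].

Our formulation parallels that of Yakimenka, Lin, Rosnes, and Kliewer [13], who studied lossy weakly-private information retrieval. They regard a random query as selecting one compressor from a pool. Rate and distortion are then linear in the query distribution, so the best scheme solves a linear program (LP). They showed that letting the distortion vary with the query can beat compressing at one fixed distortion. We write time-sharing over the pool of Gaussian test channels in the same form. The half-bit bound corresponds to a fixed compressor, and the LP removes exactly the slack in that bound.

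The paper makes two contributions.

i) We find the largest possible Wyner–Ziv rate at each value of the conditional rate (Theorem 2). The optimal dimension-free bound on the rate loss is about $0.3886$ bit (Corollary 1). At low rates, the ratio of the two rates is unbounded (Corollary 2).

ii) We show that the LP meets this bound for every source (Theorem 3), while a single Gaussian test channel does not (Theorem 1). Solutions of the LP can be nested, which also improves the constant of [9] (Corollary 3).

The upper bounds hold in every dimension, so they improve [6] for scalar memoryless pairs too. The matching examples have growing dimension. Equivalently, they are memoryless scalar Gaussian sources whose side information has block memory. We do not determine the worst case in any fixed dimension.

Section II states the problem. Section III treats a single test channel and introduces the extremal sources. Section IV presents the optimal tradeoff, Section V the LP, and Section VI the application to successive refinement. Section VII concludes. The longer proofs are in the appendices.

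## II. Preliminaries and Problem Statement

### A. Notation

Logarithms are natural, and rates are in nats per dimension unless bits are specified. We write $x^+=\max\{x,0\}$ and $[L]=\{1,\dots,L\}$. The Euclidean norm is $\|\cdot\|$, and $\varphi_\theta$ is the density of $\mathcal N(0,\theta I_n)$. A Markov chain is written $U-X-Y$. For $a>0$ and $q\ge0$, let
$$m_a(q)=\frac{a}{1+qa}.$$

### B. System Model

A *source pair* of dimension $n$ consists of a random vector $X\in\mathbb R^n$ with $\mathbb E\|X\|^2<\infty$ and side information $Y$ in a standard Borel space. The encoder observes independent copies of $X$, and the decoder observes the corresponding copies of $Y$.

A *scheme* is a random variable $U$ in a standard Borel space with $U-X-Y$, together with a measurable decoder $g$. Its rate is $\frac1nI(X;U|Y)$ and its distortion is $\frac1n\mathbb E\|X-g(U,Y)\|^2$.

### C. Rates and Rate Loss

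For $D>0$, the Wyner–Ziv function $R_{\rm WZ}(D)$ is the infimum of the rates of schemes with distortion at most $D$. The conditional rate-distortion function is
$$R_{X|Y}(D)=\inf\Big\{\tfrac1nI(X;\hat X|Y):\ \mathbb E\|X-\hat X\|^2\le nD\Big\}.$$
These are the optimal coding rates without and with side information at the encoder [2]–[4]. We use only the definitions.

For $\mathsf R>0$, we seek
$$R^\ast(\mathsf R)=\sup\{R_{\rm WZ}(D):R_{X|Y}(D)\le\mathsf R\},$$
where the supremum is over all $n$, all source pairs, and all $D>0$. The *worst-case rate loss* is
$$\Delta^\ast=\sup\big(R_{\rm WZ}(D)-R_{X|Y}(D)\big)=\sup_{\mathsf R>0}\big(R^\ast(\mathsf R)-\mathsf R\big).$$

## III. Coding With a Single Gaussian Test Channel

Borrowing the terminology of [13], we call a signal-to-noise ratio $q\ge0$ a *query*. Its response is $U_q=\sqrt q\,X+N$, where $N\sim\mathcal N(0,I_n)$ is independent of everything else. Define
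$$J(q)=\tfrac2nI(X;U_q|Y),\qquad m(q)=\tfrac1n\mathbb E\big\|X-\mathbb E[X|U_q,Y]\big\|^2 .$$
Thus, query $q$ has rate $J(q)/2$ and distortion $m(q)$.

**Lemma 1.** For every source pair, $q\ge0$, and $D>0$:

(a) $J(q)=\int_0^qm(p)\,dp$.

(b) $m$ is nonincreasing, and $q\,m(q)\le1-e^{-J(q)}$.

(c) $J(q)\le2R_{X|Y}(D)+\ln(1+qD)$.

*Proof:* See Appendix A. ∎

These facts are essentially known. Part (a) is the I-MMSE relation [14], part (b) is a form of the single-crossing property [15], and part (c) is the argument of [6].

The best rate obtainable from one query is
$$R_{\rm fix}(D)=\inf\{J(q)/2:\ m(q)\le D\}.$$

**Theorem 1.** Every source pair satisfies $R_{\rm fix}(D)\le R_{X|Y}(D)+\frac12\ln2$. No smaller constant holds for $R_{\rm fix}$ in all dimensions.

The inequality is Zamir's bound, and it follows from Lemma 1 with $q=1/D$. The next example proves the second claim.

### A. Example 1: List Side Information

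Fix $0<\delta<s$ and a bounded random *threshold* $C\ge0$. Put
$$\beta(q)=\frac12\ln\frac{1+qs}{1+q\delta},\qquad\Lambda=\beta(C),\qquad L=\lfloor e^{n\Lambda}\rfloor .$$
The function $\beta$ is an increasing bijection from $[0,\infty)$ onto $[0,\frac12\ln\frac s\delta)$, and $2\beta'=m_s-m_\delta$.

Let $S\sim\mathcal N(0,(s-\delta)I_n)$, $W\sim\mathcal N(0,\delta I_n)$, and $C$ be independent, and set $X=S+W$. Place $S$ at a uniformly random position $K\in[L]$ of a list $S_1,\dots,S_L$. Fill the other positions with independent copies of $S$. The *list source* is $X$ with the side information
$$Y=(\Lambda,S_1,\dots,S_L).$$

The list acts as a random channel code, which is of no help below its decoding threshold. Such transitions in the estimation error are studied in [16]. Accordingly, define
$$\mu(q)=\mathbb P[C>q]\,m_s(q)+\mathbb P[C\le q]\,m_\delta(q),\qquad j(q)=\int_0^q\mu(p)\,dp. \tag{1}$$
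The next lemma shows that these two functions constrain every scheme, Gaussian or not.

**Lemma 2.** Fix $s$, $\delta$, and the law of $C$.

(a) In every dimension,
$$R_{X|Y}(\delta)\le\mathbb E\Lambda=\frac12\int_0^\infty\big(\mu(q)-m_\delta(q)\big)\,dq.$$

(b) For each $n$, take any scheme for the list source, with rate $R_n$ and distortion $D_n$ bounded in $n$. There are nonnegative random variables $Q,Z$ and a subsequence along which
$$\liminf 2R_n\ge\mathbb E[j(Q)+Z],\qquad\liminf D_n\ge\mathbb E\big[\mu(Q)e^{-Z}\big].$$
If $U=U_q$ for a fixed $q$, one may take $Q=q$ and $Z=0$.

*Proof:* See Appendix B. ∎

To finish the proof of Theorem 1, let $C$ be the constant $c=1/\delta-1/s$. For $q<c$, we have $\mu(q)>\delta$ and $j(q)=\ln(1+qs)$. By Lemma 2(b), along a subsequence, $m(q)>\delta$ eventually and $\liminf J(q)\ge\ln(1+qs)$. Any query reaching distortion $\delta$ must then exceed $q$. Letting $q\uparrow c$ gives
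$$\limsup_{n}R_{\rm fix}(\delta)\ge\tfrac12\ln\tfrac s\delta .$$
On the other hand,
$$R_{X|Y}(\delta)\le\beta(c)=\tfrac12\ln\tfrac s\delta-\tfrac12\ln\big(2-\tfrac\delta s\big).$$
The difference between the two bounds tends to $\frac12\ln2$ as $s\to\infty$. ∎

Hence, even the best noise level with the best decoder cannot improve on half a bit.

## IV. The Optimal Tradeoff Between the Two Rates

### A. Largest Wyner–Ziv Rate

For $s>0$, define
$$(v,q_0,w)=\begin{cases}(s,\ 0,\ s),&s\le1,\\[1mm] \big(1+\ln s,\ 1-\tfrac1s,\ e^{1-1/s}\big),&s>1.\end{cases}\tag{2}$$
In both cases,
$$we^{-q_0}=m_s(q_0)=\min\{s,1\},\qquad v-we^{-q_0}=\ln(1+q_0s).\tag{3}$$
For $0<\delta<s$, let
$$r(s,\delta)=\frac12\max_{q\ge q_0}\big[v-we^{-q}-\ln(1+q\delta)\big].\tag{4}$$

**Theorem 2.** For every $\mathsf R>0$, we have $R^\ast(\mathsf R)=\Psi(\mathsf R)$, where
$$\Psi(\mathsf R)=\sup\Big\{\frac{v(s)-\delta}2:\ 0<\delta<s,\ \ r(s,\delta)\le\mathsf R\Big\}.\tag{5}$$
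The value is unchanged if $X$ is required to be white Gaussian.

The upper bound follows from Theorem 3 in Section V, and the lower bound is proved in Appendix C. Here is an outline.

After scaling, a supporting line of the LP gives $J(q)+m(q)\ge v$ for every query. Since $J'=m$, this is a differential inequality, and it forces $J(q)\ge v-we^{-q}$ for $q\ge q_0$. Lemma 1(c) then yields the constraint in (5). For the lower bound, we choose the law of $C$ so that $j+\mu=v$ on a whole interval of queries. Lemma 2 shows that, asymptotically, no scheme gets below this line.

Two special cases have closed forms. The function $(c-1)e^{c-1}/c^2$ increases from $0$ to $\infty$ on $(1,\infty)$. Let $c_\ast\approx2.41645$ be the point where it equals $1$.

**Corollary 1 (Worst-case rate loss).**
$$\Delta^\ast=\frac12\Big[\ln c_\ast-\Big(1-\frac1{c_\ast}\Big)^2\Big]\approx0.26935\text{ nat}\approx0.38859\text{ bit}.$$
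Moreover, $R^\ast(\mathsf R)-\mathsf R\to\Delta^\ast$ as $\mathsf R\to\infty$.

**Corollary 2 (Low rates).** For $0<c\le1$, put
$$\kappa=\frac1{1-e^{-c}},\qquad\delta=\kappa-\frac1c,\qquad s=\frac{e^c-1}{c}\,\delta .$$
Then
$$R^\ast(\mathsf R)=\frac{s-\delta}2\qquad\text{at}\qquad\mathsf R=\frac12\Big[\frac s\kappa-\ln(\kappa c)\Big].$$
In particular, $R^\ast(\mathsf R)=(\frac12+o(1))\sqrt{\mathsf R}$ as $\mathsf R\to0$.

*Proof of both corollaries:* See Appendix D. ∎

### B. Example 1 (Continued)

Take $c=1$ in Corollary 2, so that $s=1$ and $\delta=1/(e-1)$. Draw the threshold as in Appendix C. An encoder that sees the list needs at most about $0.125$ bit per dimension. For large $n$, an encoder that does not see it needs about $0.302$ bit. The full loss $\Delta^\ast$ is approached with $\delta=1-1/c_\ast$ and $s\to\infty$.

## V. Linear Programming Formulation

As in [13, Sec. V-A], draw the query $Q$ from a finitely supported distribution $P$, independently of the source. The scheme $U=(Q,U_Q)$ has rate and distortion linear in $P$. Optimizing over $P$ gives
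$$R_{\rm LP}(D)=\inf_P\Big\{\frac12\sum_qP(q)J(q):\ \sum_qP(q)\,m(q)\le D\Big\}.\tag{6}$$
Clearly, $R_{\rm WZ}\le R_{\rm LP}\le R_{\rm fix}$. On any finite pool of queries, the LP has one constraint besides normalization. Distributions on two queries therefore suffice.

**Theorem 3.** If $\mathsf R>0$ and $R_{X|Y}(D)\le\mathsf R$, then $R_{\rm LP}(D)\le\Psi(\mathsf R)$.

*Proof:* Since $r\le v/2$, every pair with $\delta<s\le\min\{1,2\mathsf R\}$ is feasible in (5). Thus $\Psi(\mathsf R)>0$, and we may assume $R_{\rm LP}(D)>0$.

The function $R_{\rm LP}$ is convex, is finite on $(0,\infty)$, and vanishes at $m(0)>D$. It therefore has a supporting line of strictly negative slope at $D$. Scaling $X$ rescales all distortions and preserves all rates, so we may assume that this slope is $-\frac12$.

Put $v=2R_{\rm LP}(D)+D$. Choose $s$ with $v(s)=v$, and take $q_0,w$ from (2). Note that $D<v\le s$. Every query lies on or above the supporting line, that is,
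$$J(q)+m(q)\ge v\qquad\text{for all }q\ge0.\tag{7}$$

We first show that
$$J(q_0)\ge v-we^{-q_0}.\tag{8}$$
If $s\le1$, both sides are zero. If $s>1$, then (7) and Lemma 1(b) give
$$v\le J(q_0)+\frac{1-e^{-J(q_0)}}{q_0}.$$
The right side is strictly increasing in $J(q_0)$, and it equals $v$ when $J(q_0)=\ln s$. Hence $J(q_0)\ge\ln s$, which is (8).

By Lemma 1(a), the function $e^q(J(q)-v)$ is locally absolutely continuous. Its derivative is $e^q(J(q)+m(q)-v)$ almost everywhere, so it is nondecreasing by (7). By (8), it is at least $-w$ at $q_0$. Together with Lemma 1(c), this gives
$$v-we^{-q}\le J(q)\le2\mathsf R+\ln(1+qD)\qquad\text{for all }q\ge q_0 .$$
Thus $r(s,D)\le\mathsf R$, and $R_{\rm LP}(D)=(v-D)/2\le\Psi(\mathsf R)$. ∎

At high rates, this proof amounts to averaging (7) over the query $Q=\max\{1,c_\ast-E\}$, where $E$ is a unit exponential random variable. Indeed, Lemma 1(a) gives
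$$\mathbb E[J(Q)+m(Q)]=J(c_\ast)+e^{1-c_\ast}m(1).$$
The same exponential weighting appears in the randomized ski-rental strategy of Karlin *et al.* [17]. Here it protects the encoder against an unknown decoding threshold.

## VI. Successive Refinement

Keeping only the vertices of the convex hull, as in [13, Lem. 1], makes the solutions for different distortions compatible.

**Corollary 3.** Fix a source pair, distortions $D_1>\dots>D_M>0$, and $\varepsilon>0$. There is a Markov chain
$$U^{(1)}-\dots-U^{(M)}-X-Y$$
such that each $U^{(k)}$, with the conditional-mean decoder, has distortion at most $D_k$ and rate at most $R_{X|Y}(D_k)+\Delta^\ast+\varepsilon$.

*Proof:* By Theorems 2 and 3, $R_{\rm LP}\le R_{X|Y}+\Delta^\ast$. Take a finite pool containing $0$ and the supports of $\varepsilon$-optimal solutions of (6) for all $D_k$. Form the lower convex envelope of the points $(m(q),J(q)/2)$ in this pool.

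If $D_k\ge m(0)$, use query $0$. Otherwise, mix the two vertices adjacent to $D_k$ so that the mean distortion is $D_k$. This is optimal within the pool. Since $m$ is nonincreasing, the resulting query laws are stochastically nondecreasing in $k$. Their quantile functions, evaluated at one uniform random variable $\Xi$, give queries $Q_1\le\dots\le Q_M$.

Let $(N_t)$ be an independent standard Brownian motion in $\mathbb R^n$, and set $U^{(k)}=(\Xi,\ Q_kX+N_{Q_k})$. Given $tX+N_t$, the earlier path is a Brownian bridge independent of $(X,Y)$ and of the later path. This yields the Markov chain. ∎

Now let $Y$ be constant. The successive refinement theorem, as used in [9], makes the cumulative rates $\frac1nI(X;\hat X_1,\dots,\hat X_k)$ achievable for any jointly distributed reproductions meeting the distortion targets. For our chain, these rates are at most $\frac1nI(X;U^{(k)})$. Every stage is therefore within $0.3886$ bit of the rate-distortion function.

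For $M=2$, the constant in [10] is smaller. For an arbitrary number of stages, we know of no earlier constant below one half. We do not claim that Corollary 3 is tight when $Y$ is constant.

## VII. Conclusion and Future Work

We determined the largest Wyner–Ziv rate compatible with a given conditional rate under squared error. The optimal dimension-free bound on the rate loss is about $0.3886$ bit. Time-sharing between two Gaussian test channels meets this bound, and list side information shows that no scheme can guarantee less.

The worst case in a fixed dimension, especially $n=1$, remains open, as does the optimal constant for successive refinement. Other distortion measures would need a substitute for the I-MMSE relation.

## Appendix A: Proof of Lemma 1

(a) By [14, Thm. 2], for a vector with finite second moment, the derivative of $I(X;\sqrt qX+N)$ in $q$ is half the minimum mean squared error. Apply the integrated form conditionally on $Y$ and average.

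(b) Let $0\le p<q$. Observing $U_q$ is statistically equivalent to observing $U_p$ and $\sqrt{q-p}\,X+N'$, with independent standard noise $N'$. Let $X'=X-\mathbb E[X|U_p,Y]$. The decoder can form $\sqrt{q-p}\,X'+N'$. Estimating $X'$ by the best scalar multiple of this vector gives
$$m(q)\le\frac{m(p)}{1+(q-p)m(p)}.$$
So $m$ is nonincreasing. If $m(q)=0$, the claim is trivial. Otherwise, $0<1/m(p)\le1/m(q)-q+p$, and part (a) gives
$$J(q)\ge\int_0^q\frac{dp}{1/m(q)-q+p}=-\ln\big(1-q\,m(q)\big).$$

(c) Take $\hat X$ with $\mathbb E\|X-\hat X\|^2\le nD$, and take $N$ independent of $(X,Y,\hat X)$. Then
$$I(X;U_q|Y)\le I(X;\hat X|Y)+I(X;U_q|\hat X,Y).$$
Apply the Gaussian maximum-entropy bound to $\sqrt q(X-\hat X)+N$. It shows that the last term is at most $\frac n2\ln(1+qD)$. Now take the infimum over $\hat X$. ∎

## Appendix B: Proof of Lemma 2

For (a), take $\hat X=S$. Its distortion is $\delta$, and $I(X;S|Y)\le\mathbb E\ln L\le n\mathbb E\Lambda$. Also,
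$$2\mathbb E\Lambda=\int_0^\infty\mathbb P[C>q]\,\big(m_s(q)-m_\delta(q)\big)\,dq=\int_0^\infty(\mu-m_\delta).$$
We now prove (b).

### 1) Information densities

Generate $U$ from $X$ through its given kernel, independently of the other variables. This preserves the law of $(X,Y,U)$ and gives $U-X-S-Y$. Hence
$$I(X;U)=nR_n+I(Y;U),\qquad I(Y;U)\le I(S;U)\le\tfrac n2\ln\tfrac s\delta.\tag{9}$$
In particular, $I(X;U)=O(n)$.

Let $f(x,u)$ be the density of $P_{XU}$ with respect to $P_X\times P_U$, chosen so that $\mathbb Ef(X,u)=1$ for every $u$. The corresponding density for $(S,U)$ is $h(\sigma,u)=\mathbb E[f(X,u)|S=\sigma]$. Put
$$A_n=\tfrac1n\ln f(X,U),\qquad B_n=\tfrac1n\ln h(S,U),\qquad T_n=\tfrac1n\|X-g(U,Y)\|^2 .$$

A change of measure to $P_{SX}\times P_U$ shows that $e^{-nA_n}$, $e^{-nB_n}$, and $e^{-n(A_n-B_n)}$ each have mean at most $1$. So the negative parts of $A_n$, $B_n$, and $A_n-B_n$ have mean at most $1/n$. The means of $A_n$, $B_n$, and $T_n$ are bounded, so these sequences are tight.

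Pass to a subsequence along which $(A_n,B_n,T_n,\Lambda)$ converges in law to some $(A,B,T,\Lambda)$. Then $B\ge0$ almost surely, and $\Lambda$ is independent of $(A,B)$.

We will repeatedly use the portmanteau theorem: an open event whose probability tends to zero has probability zero in the limit. Countable unions over rational parameters then give almost sure statements.

### 2) The rate

The density of $P_{YU}$ with respect to $P_Y\times P_U$ is $\frac1L\sum_kh(S_k,U)$. Apply Jensen's inequality to the entries other than $S_K$, and use $L\ge e^{n\Lambda}/2$. This gives
$$I(Y;U)\le\mathbb E\ln\Big(1+\frac{h(S,U)}L\Big)\le\ln3+n\,\mathbb E(B_n-\Lambda)^+ .$$
By (9),
$$R_n\ge\mathbb E\min\{A_n,\ A_n-B_n+\Lambda\}-\frac{\ln3}n .$$
The negative part of this minimum has mean at most $2/n$. Fatou's lemma for convergence in law now yields
$$\liminf R_n\ge\mathbb E\big[A-(B-\Lambda)^+\big],\qquad\liminf D_n\ge\mathbb ET.\tag{10}$$

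### 3) The distortion when $S$ is revealed

We claim that, almost surely,
$$T\ge\delta e^{-2(A-B)}.\tag{11}$$
Given $(S,U,Y)$, the vector $X$ has Lebesgue density $\varphi_\delta(x-S)f(x,U)/h(S,U)$. Hence, for each $\theta>0$,
$$\mathbb E\,\frac{\varphi_\theta(X-g(U,Y))}{\varphi_\delta(W)\,e^{n(A_n-B_n)}}\le1 .$$
Apply Markov's inequality, and use $\|W\|^2/n\to\delta$ in probability. In the limit, almost surely,
$$\ln\theta+T/\theta-1\ge\ln\delta-2(A-B).$$
The infimum of the left side over rational $\theta>0$ is $\ln T$. This proves (11).

### 4) The distortion when the list is too long

We claim that, almost surely,
$$T\ge se^{-2A}\quad\text{on }\{B<\Lambda\}.\tag{12}$$
For $a\in\mathbb R$ and $\eta>0$, define
$$\mathcal G_u=\big\{x:\ ns(1-2\eta)\le\|x\|^2\le2ns,\ \ f(x,u)<e^{na}\big\}.$$
Then $\mathbb P[A_n<a,\ X\notin\mathcal G_U]\to0$. On $\mathcal G_u$, the density of $X$ given $U=u$ satisfies
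$$\varphi_s(x)f(x,u)\le\big(2\pi e\,se^{-2a-2\eta}\big)^{-n/2}.\tag{13}$$

Fix $\varepsilon>0$ and $0<t<se^{-2a}$. Choose $\eta$ so small that $(\sqrt t+\eta)^2\le se^{-2a-4\eta}$. To prove (12), it suffices to show that
$$p_n=\mathbb P[X\in\mathcal G_U,\ T_n<t,\ B_n<\Lambda-\varepsilon]\to0 .$$

Let $\mathcal B(z)$ be the ball with center $z$ and radius $\sqrt n(\sqrt t+\eta)$. A ball of radius $\sqrt{n\tau}$ has volume at most $(2\pi e\tau)^{n/2}$. So (13) gives
$$\mathbb P[X\in\mathcal G_u\cap\mathcal B(z)\mid U=u]\le e^{-n\eta}\qquad\text{for all }u,z.\tag{14}$$

Let $\mathcal Z$ be an $\eta\sqrt n$-net of the centered ball of radius $\sqrt n(\sqrt{2s}+\sqrt t)$, with $\ln|\mathcal Z|=O(n)$. On the event defining $p_n$, the estimate $g(U,Y)$ lies in that ball. Thus $X\in\mathcal B(z)$ for the net point $z$ nearest to $g(U,Y)$. This point is a function of $(U,Y)$.

Define
$$h_z(\sigma,u)=\mathbb E\big[f(X,u)\,\mathbf 1\{X\in\mathcal G_u\cap\mathcal B(z)\}\,\big|\,S=\sigma\big]\le h(\sigma,u),$$
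$$\Sigma_z=\frac1L\sum_{k=1}^Lh_z(S_k,U)\,\mathbf 1\big\{h(S_k,U)<e^{n(\Lambda-\varepsilon)}\big\}.$$
Summing over the position $K$ and changing measure gives
$$p_n\le\mathbb E_{P_Y\times P_U}\Big[\max_{z\in\mathcal Z}\Sigma_z\Big].$$

Work under this product law, conditionally on $(U,\Lambda)$. Each $\Sigma_z$ is a sum of independent terms in $[0,\lambda_n]$, where $\lambda_n=2e^{-n\varepsilon}$. By (14), its mean is at most $e^{-n\eta}$. Since $e^x\le1+2x$ on $[0,1]$,
$$\mathbb E\exp(\Sigma_z/\lambda_n)\le\exp\big(2e^{-n\eta}/\lambda_n\big).$$
Summing over $z$ and applying Jensen's inequality, we obtain
$$p_n\le\lambda_n\ln|\mathcal Z|+2e^{-n\eta}\to0 .$$

### 5) Relating the two information densities

We claim that, almost surely,
$$se^{-2B}\ge\delta+(s-\delta)e^{-2A}.\tag{15}$$
This is a Gaussian image-size bound in the sense of [18]. We prove it by rearrangement, a method used for a related purpose in [19].

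Put $\alpha=(s-\delta)/s$. Then $S\sim\mathcal N(0,\alpha sI_n)$ and $S=\alpha X+W'$, where $W'\sim\mathcal N(0,\alpha\delta I_n)$ is independent of $(X,U)$. Fix $a,b$ with $se^{-2b}<\delta+(s-\delta)e^{-2a}$. It suffices to show that $\mathbb P[A_n<a,\ B_n>b]\to0$.

For small $\eta>0$, the numbers
$$\tau_1=\alpha se^{-2b+2\eta},\qquad\tau_2=\alpha^2se^{-2a-2\eta}$$
satisfy $\tau_1<\tau_2+\alpha\delta$. Write $V_i=(2\pi e\tau_i)^{n/2}$. Define $\mathcal G_u$ as in Step 4, and let
$$\mathcal F_u=\big\{\sigma:\ \|\sigma\|^2\le n\alpha s(1+2\eta),\ \ h(\sigma,u)>e^{nb}\big\}.$$
Then $\mathbb P[B_n>b,\ S\notin\mathcal F_U]\to0$.

Condition on $U=u$. The density of $S$ is at least $1/V_1$ on $\mathcal F_u$, so $\mathcal F_u$ has volume at most $V_1$. By (13), the law of $\alpha X$ restricted to $\{X\in\mathcal G_u\}$ has density at most $1/V_2$, and its mass is at most $1$. The bathtub principle [20, Thm. 1.14] therefore gives
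$$\mathbb P[X\in\mathcal G_u,\ S\in\mathcal F_u\mid U=u]\le\sup_{\operatorname{vol}\mathcal C=V_2}\frac1{V_2}\int_{\mathcal C}\int_{\mathcal F_u}\varphi_{\alpha\delta}(\sigma-x)\,d\sigma\,dx .$$

The Riesz rearrangement inequality [20, Thm. 3.7] states that this double integral does not decrease when both sets are replaced by centered balls of the same volumes. Let $\mathcal B_i$ be the centered ball of volume $V_i$. The bound is then at most $\mathbb P[\xi+W'\in\mathcal B_1]$, where $\xi$ is uniform on $\mathcal B_2$ and independent of $W'$.

By Stirling's formula, $\mathcal B_i$ has squared radius $n(\tau_i+o(1))$. Hence
$$\tfrac1n\|\xi+W'\|^2\to\tau_2+\alpha\delta>\tau_1$$
in probability. The bound tends to zero uniformly in $u$, which proves (15).

### 6) Conclusion

By (15), $0\le B<\frac12\ln\frac s\delta$. Define
$$Q=\beta^{-1}(B),\qquad Z=2A-\ln(1+Qs).$$
Since $se^{-2\beta(q)}=\delta+(s-\delta)/(1+qs)$, inequality (15) says that $Z\ge0$.

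Recall that $C=\beta^{-1}(\Lambda)$ is independent of $(Q,Z)$. Inequalities (11) and (12) give
$$T\ge e^{-Z}\big(\mathbf 1\{Q<C\}\,m_s(Q)+\mathbf 1\{Q\ge C\}\,m_\delta(Q)\big).$$
Integrating (1) gives
$$j(q)=\ln(1+qs)-2\,\mathbb E(\beta(q)-\Lambda)^+.$$
Substituting these two relations into (10) proves both inequalities in (b).

If $U=U_q$, the law of large numbers gives $A=\frac12\ln(1+qs)$ and $B=\beta(q)$. Hence $Q=q$ and $Z=0$. ∎

## Appendix C: Proof of Theorem 2

Theorem 3 gives $R^\ast\le\Psi$. For the reverse inequality, fix a pair $(s,\delta)$ that is feasible in (5).

### 1) The threshold distribution

For $q\ge q_0$, write $x=q+1/s$ and $y=q+1/\delta$. Then $y>x\ge1$, and $y-x$ is constant. Define
$$F(q)=\frac{we^{-q}-m_\delta(q)}{m_s(q)-m_\delta(q)}=\frac{xy\,we^{-q}-x}{y-x}.$$
By (3), $F(q_0)=1$. The derivative of the last numerator is
$$\big(1-(x-1)(y-1)\big)we^{-q}-1 .$$
It is negative for $q>q_0$, because $we^{-q}<1$ there. Also, $F(q)\to-\infty$ as $q\to\infty$. So $F$ has a unique zero $c>q_0$.

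Let $C\in[q_0,c]$ have survival function $\mathbb P[C>q]=F(q)$ on that interval. Then (1) becomes
$$\mu(q)=\begin{cases}m_s(q),&0\le q\le q_0,\\ we^{-q},&q_0\le q\le c,\\ m_\delta(q),&q\ge c.\end{cases}$$
By (3), $j(q)=v-we^{-q}$ on $[q_0,c]$.

### 2) The conditional rate

The derivative of the bracket in (4) has the sign of $F$, so the maximum is attained at $c$. Lemma 2(a) gives, in every dimension,
$$R_{X|Y}(\delta)\le\tfrac12\big[j(c)-\ln(1+c\delta)\big]=r(s,\delta)\le\mathsf R .$$

### 3) The Wyner–Ziv rate

We claim that
$$j(q)+z+\mu(q)e^{-z}\ge v\qquad\text{for all }q,z\ge0.\tag{16}$$

If $q<q_0$, then $s>1$. Since $z+\mu e^{-z}\ge1+\ln\mu$, the left side is at least
$$\ln(1+qs)+1+\ln m_s(q)=1+\ln s=v.$$

If $q\ge q_0$, then $\mu(q)\le1$, so the left side is at least $j(q)+\mu(q)$. This sum equals $v$ on $[q_0,c]$. Beyond $c$, its derivative is $\mu-\mu^2\ge0$. This proves (16).

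For each $n$, choose a scheme with distortion at most $\delta$ and rate $R_n\le R_{\rm WZ}(\delta)+1/n$. These rates are bounded by Theorem 1. Lemma 2(b) and (16) give $\liminf2R_n+\delta\ge v$ along a subsequence. Thus $R^\ast(\mathsf R)\ge(v-\delta)/2$.

Taking the supremum over feasible pairs proves the theorem. All sources used here have $X\sim\mathcal N(0,sI_n)$. ∎

## Appendix D: Proof of Corollaries 1 and 2

### 1) Worst-case rate loss

Define
$$G(s,\delta)=v-\delta-2r(s,\delta)=\min_{q\ge q_0}\big[we^{-q}+\ln(1+q\delta)-\delta\big].$$
By Theorem 2, $2\Delta^\ast=\sup_{0<\delta<s}G(s,\delta)$.

Take $q=c_\ast>q_0$, and use $w\le e$. The function $\ln(1+c_\ast\delta)-\delta$ is largest at $\delta_\ast=1-1/c_\ast$. Therefore
$$G(s,\delta)\le G_\ast:=e^{1-c_\ast}+\ln c_\ast-1+\frac1{c_\ast}=\ln c_\ast-\Big(1-\frac1{c_\ast}\Big)^2,$$
where the last step uses $e^{1-c_\ast}=(c_\ast-1)/c_\ast^2$.

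Conversely, let $s>1$ and substitute $p=q+1/s$. Since $\ln(1+q\delta_\ast)\ge\ln(1+p\delta_\ast)-1/s$,
$$G(s,\delta_\ast)\ge\min_{p\ge1}\big[e^{1-p}+\ln(1+p\delta_\ast)-\delta_\ast\big]-\frac1s .$$
The derivative of this bracket has the sign of $1-(p+1/\delta_\ast)e^{1-p}$. That expression increases on $[1,\infty)$ and vanishes at $c_\ast$. Hence $G(s,\delta_\ast)\ge G_\ast-1/s$, and so $\Delta^\ast=G_\ast/2$.

Finally, $r(s,\delta_\ast)$ is continuous in $s$, is at most $v(s)/2$, and tends to infinity with $s$. Every large $\mathsf R$ therefore equals $r(s,\delta_\ast)$ for some $s$, and $s\to\infty$ as $\mathsf R\to\infty$. For this $s$,
$$R^\ast(\mathsf R)-\mathsf R\ge\Delta^\ast-\frac1{2s}.$$
This proves Corollary 1. ∎

### 2) Low rates

The stated parameters satisfy
$$0<\delta<s=\int_0^1te^{ct}\,dt\le1,\qquad 1+c\delta=\kappa c,\qquad se^{-c}=m_\delta(c).$$
So $c$ is the zero of $F$ in Appendix C, and $r(s,\delta)$ equals the stated $\mathsf R$. This value is positive, since the bracket in (4) starts at zero with slope $s-\delta>0$. Theorem 2 gives $R^\ast(\mathsf R)\ge(s-\delta)/2$.

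For the upper bound, take any source pair with $R_{X|Y}(D)\le\mathsf R$ and $R_{\rm LP}(D)>0$. Scale it as in the proof of Theorem 3, and write $\tilde v=2R_{\rm LP}(D)+D$. By (7), the function $e^q(J(q)-\tilde v)$ is nondecreasing on $[0,\infty)$. Comparing its values at $0$ and $c$ gives $\tilde v\le\kappa J(c)$. By Lemma 1(c),
$$2R_{\rm LP}(D)\le2\kappa\mathsf R+\kappa\ln(1+cD)-D .$$
The right side is largest at $D=\delta$, where it equals $s-\delta$.

As $c\to0$, Taylor expansion gives $\mathsf R=c^2/16+O(c^3)$ and $(s-\delta)/2=c/8+O(c^2)$. By continuity, all small $\mathsf R$ arise in this way. This proves Corollary 2. ∎
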